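# RAMSEYAN ULTRAFILTERS AND PURE DECISION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbeisen's main theorem on Ramseyan ultrafilters asserts that dual Mathias forcing restricted to such an ultrafilter has pure decision and the homogeneity property. We show that this cannot be proved as stated. Under CH there is a Ramseyan ultrafilter for which both properties fail and the forcing collapses $\omega_1$. We then give a short proof of the strongest possible replacement: for a Ramseyan ultrafilter, the two properties hold together if and only if the ultrafilter is semiselective.

*Mathematics Subject Classification:* 05D10, 03E05, 03E40, 03E35.

## 0 Introduction

Mathias forcing restricted to a Ramsey ultrafilter decides every sentence without a change of stem, and all infinite subsets of its generic real are generic (cf. [Ma77]). These features are known as *pure decision* and the *homogeneity property*. For coideals on $\omega$, Farah [Fa98] showed that each of them characterizes semiselectivity.

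Carlson and Simpson [CS84] established both properties for dual Mathias forcing, in which partitions replace subsets. For restricted versions of that forcing, see [Ha98] on game-families and [HL01] on ultrafilters with an additional diagonalization property. For semiselective coideals in topological Ramsey spaces, see [DMN17], as well as [CD22] and [Yu25].

Theorems 4.1 and 4.2 of [Ha01] claim both properties for every *Ramseyan ultrafilter* $\mathscr U$, a notion defined by colorings alone. Their proofs apply the Abstract Ellentuck Theorem to $\mathscr U$. That theorem requires a space which is closed in the product topology (cf. [To10]), whereas $\mathscr U$ is a proper dense subset of the space of infinite partitions.

The gap cannot be filled. In Section 2 we refute both theorems under CH, so neither has a proof in ZFC, if ZFC is consistent. In Section 3 we prove their conclusion for exactly those Ramseyan ultrafilters for which it is true.

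The sufficiency of semiselectivity is known in substance from [DMN17], and our direct proof is a version of the Galvin–Prikry argument [GP73]. The counterexample, and the necessity of semiselectivity in the setting of partitions, are new to our knowledge. Apart from basic forcing, the proofs quote only one special case of the Dual Ellentuck Theorem, stated in Section 1.2.

## 1 Partitions and dual Mathias forcing

### 1.1 Notations and definitions

Let $(\omega)^\omega$ be the set of partitions of $\omega$ into infinitely many blocks. The blocks $X(0),X(1),\dots$ of $X$ are listed in the order of their minima. We write $Y\sqsubseteq X$ if $Y$ is **coarser** than $X$, and $X\sqcap Y$ for the finest common coarsening. For $n\ge1$, the partition $X^{(n)}$ results from gluing the first $n$ blocks of $X$ together.

We write $Y\sqsubseteq^*X$ if all but finitely many blocks of $Y$ are unions of blocks of $X$, or equivalently, if $Y^{(n)}\sqsubseteq X$ for some $n$. This relation is transitive. It implies that each block of $X$ meets only finitely many blocks of $Y$.

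For $n\ge 1$, put
$$[n,X]:=\{Y\in(\omega)^\omega: Y\sqsubseteq X\text{ and }X(0),\dots,X(n-1)\text{ lie in distinct blocks of }Y\}.$$
If $Y\in[n,X]$, then $X(i)\subseteq Y(i)$ for $i<n$. The set $[1,X]$ consists of all infinite coarsenings of $X$.

A **segment** is a partition of a natural number. Let $r_n(X)$ be the segment which $X$ induces on $\{x:x<\min X(n)\}$. Given $k\in\omega$ and a finite coloring $\pi$ of the segments, call $X$ **$(\pi,k)$-homogeneous** if $\pi\circ r_{n+k}$ is constant on $[n,X]$ for each $n\geq1$.

A **partition-filter** is a non-empty family of partitions which omits $\{\omega\}$ and is closed under $\sqcap$ and refinement. A **Ramseyan ultrafilter** is a maximal partition-filter $\mathscr U\subseteq(\omega)^\omega$ with the segment-coloring-property:

> **(SC)** For all $\pi$ and $k$, every $Z\in\mathscr U$ has a $(\pi,k)$-homogeneous coarsening in $\mathscr U$.

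This is the definition of [Ha01]. Indeed, if $s$ is an initial segment of $X$ with $n$ blocks, then the set denoted there by $(s,X)^{(n+k)*}$ equals $\{r_{n+k}(Y):Y\in[n,X]\}$. By maximality, $X\in\mathscr U$ and $X\sqsubseteq^*Y$ imply $Y\in\mathscr U$.

A condition of $\mathbb M^\flat_{\mathscr U}$ is a pair $p=(n,X)$ with $n\ge1$ and $X\in\mathscr U$. Its **length** is $n$, and $[p]:=[n,X]$. We put $q\le p$ if $[q]\subseteq[p]$. Thus $(m,Y)\le(n,X)$ means that $m\ge n$ and $Y\in[n,X]$. The extension is **pure** if $m=n$.

This is the forcing of [Ha01]: the condition $\langle s,X\rangle$ used there has the same neighborhood as $(|s|,s\sqcap X)$, or as $(1,X)$ if $s=\emptyset$.

A generic filter $G$ determines a partition $X_G$ with $G=\{p:X_G\in[p]\}$, where $[p]$ is evaluated in the extension. **Pure decision** means that for every sentence, every condition has a pure extension deciding it. The **homogeneity property** means that every infinite coarsening of $X_G$ is generic over the ground model $\mathbf V$.

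**Fact 1.1.1.** Let $n\le m$, and suppose that $Y\in[n,X]\cap[m,X']$, where $Y$ may lie in an extension of $\mathbf V$. Then $(m,X\sqcap X')$ extends both conditions, and its neighborhood contains $Y$.

*Proof:* We have $Y\sqsubseteq X\sqcap X'$, so blocks which are kept apart by $Y$ are kept apart by $X\sqcap X'$. ⊣

Consequently, $Y$ is generic if and only if every dense set in $\mathbf V$ has a member $d$ with $Y\in[d]$.

### 1.2 Splitting and fusion

Let $\sigma$ be a partition of $n$. We obtain $\sigma X$ from $X$ by gluing $X(i)$ to $X(j)$ whenever $i$ and $j$ share a block of $\sigma$. Conversely, any $Y\sqsubseteq X$ **induces** a partition of $n$, which records how $Y$ groups the first $n$ blocks of $X$.

**Fact 1.2.1.** Let $\sigma$ be a partition of $n$.

(a) If $Y\in[n,X]$, then $\sigma Y\in[|\sigma|,\sigma X]$, and $\sigma Y$ agrees with $\sigma X$ on $X(0)\cup\dots\cup X(n-1)$.

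(b) If $Y\in[1,X]$ induces $\sigma$, then $Y\in[|\sigma|,\sigma X]$.

(c) Every $Y\in[|\sigma|,\sigma X]$ equals $\sigma Z$ for some $Z\in[n,X]$.

*Proof:* Parts (a) and (b) are immediate. For (c), consider each $i<n$ which is not least in its block of $\sigma$. Split $X(i)$ off from the block of $Y$ containing it, and make it a block of its own. ⊣

A set $E$ of conditions is **purely dense** if it is closed under pure extensions and contains a pure extension of every condition. We use the same terminology when the second coordinates range over a family $[1,X_0]$ instead of $\mathscr U$. The next lemma, which goes back to [CS84], holds in both settings.

**Lemma 1.2.2.** If $E$ is purely dense, then every $(n,X)$ has a pure extension $(n,Z)$ such that $(|\sigma|,\sigma Z)\in E$ for all partitions $\sigma$ of $n$.

*Proof:* Treat the finitely many $\sigma$ in turn. Extend $(|\sigma|,\sigma X)$ purely into $E$, and lift the result by Fact 1.2.1(c). By Fact 1.2.1(a), later steps preserve what has been achieved. ⊣

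**Lemma 1.2.3 (Fusion).** Let $E$ be purely dense for the family $[1,X]$, and let $n\ge1$. Then there is $Y\in[n,X]$ such that $(m,Z)\in E$ for all $m\ge n$ and $Z\in[n,Y]$.

*Proof:* Put $Y_{n-1}:=X$. For $l\ge n$, choose $Y_l\in[l,Y_{l-1}]$ by Lemma 1.2.2. The limit $Y$ of this sequence lies in every $[l,Y_l]$.

Given $(m,Z)$, take $l$ with $\min Y(l-1)=\min Z(m-1)$. On the first $l$ blocks of $Y$, the partition $Z$ induces some $\sigma$ with $|\sigma|=m$. Hence $Z\in[m,\sigma Y]\subseteq[m,\sigma Y_l]$, and so $(m,Z)\in E$. ⊣

We use the following special case of the Dual Ellentuck Theorem [CS84, Theorem 4.1]. *For every finite coloring $\pi$ of the segments, all $m\ge n\ge1$ and every $X\in(\omega)^\omega$, there is $Y\in[n,X]$ such that $\pi\circ r_m$ is constant on $[n,Y]$.*

**Corollary 1.2.4.** Every infinite partition has a $(\pi,k)$-homogeneous coarsening.

*Proof:* Apply Lemma 1.2.3, with $n=1$, to the set of pairs $(m,Y)$ for which $\pi\circ r_{m+k}$ is constant on $[m,Y]$. ⊣

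## 2 A Ramseyan ultrafilter without pure decision

In contrast to Mathias forcing restricted to an ultrafilter, conditions of $\mathbb M^\flat_{\mathscr U}$ with the same stem need not be compatible. We exploit this by constructing $\mathscr U$ together with a base which forms an antichain.

### 2.1 A tower of partitions

Call the block $X(i)$ **odd** or **even** according to the parity of $i$. Define
$$Y\ll X\quad:\Longleftrightarrow\quad Y\sqsubseteq^*X\ \text{ and all but finitely many odd blocks of $X$ are contained in }Y(0).$$
If $Y\ll X$, then all but finitely many blocks of $Y$ are unions of even blocks of $X$. Moreover, $Y'\ll X$ for every $Y'\in[1,Y]$. A **tower** is a sequence of infinite partitions $X_\alpha$ with $X_\gamma\ll X_\alpha$ whenever $\alpha<\gamma$.

**Lemma 2.1.1.** If $0<\beta<\omega_1$ and $\langle X_\alpha:\alpha<\beta\rangle$ is a tower, then there is $X\in(\omega)^\omega$ with $X\ll X_\alpha$ for all $\alpha<\beta$.

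*Proof:* First observe:

$(*)$ For $\alpha,\gamma<\beta$ and $i\ge1$, the block $X_\gamma(i)$ meets only finitely many odd blocks of $X_\alpha$.

For $\alpha<\gamma$ this follows from $X_\gamma\ll X_\alpha$. For $\alpha\ge\gamma$ it follows from $X_\alpha\sqsubseteq^*X_\gamma$.

Write $\beta=\{\alpha_j:j\in\omega\}$, allowing repetitions, and put $\gamma_j:=\max\{\alpha_0,\dots,\alpha_j\}$. Recursively choose a block $b_j\ne X_{\gamma_j}(0)$ of $X_{\gamma_j}$ such that:

- $b_j$ is disjoint from $b_0,\dots,b_{j-1}$;
- for each $i\le j$, $b_j$ is a union of even blocks of $X_{\alpha_i}$.

Each requirement excludes only finitely many even blocks of $X_{\gamma_j}$, so the choice is possible. Let $X$ consist of the sets $b_j$ and the complement of their union. This complement contains $0$, so it is $X(0)$.

Fix $i$. For $j\ge i$, the set $b_j$ is a union of even blocks of $X_{\alpha_i}$. By $(*)$, the sets $b_0,\dots,b_{i-1}$ meet only finitely many odd blocks of $X_{\alpha_i}$. Hence $X\ll X_{\alpha_i}$. ⊣

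**Proposition 2.1.2.** Assume CH. There are a Ramseyan ultrafilter $\mathscr U$ and a tower $\langle X_\alpha:\alpha<\omega_1\rangle$ in $\mathscr U$ with the following property. For each $Z\in\mathscr U$, we have $X_\alpha\sqsubseteq Z$ for unboundedly many even $\alpha$ and for unboundedly many odd $\alpha$.

*Proof:* List the triples $(Z,\pi,k)$ as $(Z_\beta,\pi_\beta,k_\beta)$, for $\beta<\omega_1$, so that each occurs at unboundedly many stages of either parity.

At stage $\beta$, take an infinite $X$ with $X\ll X_\alpha$ for all $\alpha<\beta$. If $X\sqsubseteq^*Z_\beta$, replace $X$ by some $X^{(n)}\sqsubseteq Z_\beta$. Then let $X_\beta$ be a $(\pi_\beta,k_\beta)$-homogeneous coarsening of $X$. The result is a tower, and
$$\mathscr U:=\{Z: X_\alpha\sqsubseteq^*Z\text{ for some }\alpha<\omega_1\}$$
is a partition-filter consisting of infinite partitions. If $X_\alpha\sqsubseteq^*Z$, then $X_\beta\sqsubseteq Z$ at every stage $\beta>\alpha$ with $Z_\beta=Z$. This gives both (SC) and the property in the statement.

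For maximality we argue as in [Ha01, Lemma 2.1.5]. Let $Z$ belong to a partition-filter extending $\mathscr U$. For $X\in\mathscr U$, the partition $X\sqcap Z$ is infinite, since otherwise $X^{(n)}\sqcap Z=\{\omega\}$ for some $n$.

By (SC), there is $X\in\mathscr U$ such that $\{r_2(Y):Y\in[1,X]\}$ is contained in, or disjoint from, $\{r_2(Y):Y\in[1,Z]\}$. The partition $X\sqcap Z$ rules out the second case. Any two points separated by $X$ are separated by some $r_2(Y)$ with $Y\in[1,X]$, and hence by $Z$. So $X\sqsubseteq Z$, and therefore $Z\in\mathscr U$. ⊣

### 2.2 The antichain

**Theorem 2.2.1.** Assume CH, and let $\mathscr U$ be as in Proposition 2.1.2. Then $\mathbb M^\flat_{\mathscr U}$ has neither pure decision nor the homogeneity property, and it collapses $\omega_1$.

*Proof:* Let $W_\alpha$ result from $X_\alpha$ by gluing all odd blocks into one, which is then $W_\alpha(1)$. Since $X_{\alpha+1}\ll X_\alpha$, we have $X_{\alpha+1}\sqsubseteq^*W_\alpha$. So $p_\alpha:=(2,W_\alpha)$ is a condition.

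*The sets $[p_\alpha]$ are pairwise disjoint, also in extensions of $\mathbf V$.* Suppose that $\alpha<\beta$ and $Y\in[p_\alpha]\cap[p_\beta]$. Some odd block of $X_\alpha$ is contained in $X_\beta(0)\subseteq Y(0)$. The same block is contained in $W_\alpha(1)\subseteq Y(1)$, which is absurd.

*Pure decision fails.* Let $\Phi$ be the sentence "$p_\alpha\in\dot G$ for some even $\alpha$". Then $p_\alpha$ forces $\Phi$ if $\alpha$ is even, and forces $\neg\Phi$ if $\alpha$ is odd. For each $Z\in\mathscr U$, there are ordinals $\alpha$ of both parities with $W_\alpha\sqsubseteq X_\alpha\sqsubseteq Z$, and hence with $p_\alpha\le(1,Z)$. So no condition of length $1$ decides $\Phi$.

*$\omega_1$ is collapsed.* For an infinite partition $Y$, define a partial function $f_Y$ on $\omega\setminus\{0\}$ by
$$f_Y(n)=\alpha\quad:\Longleftrightarrow\quad Y^{(n)}\in[p_\alpha].$$
Given a condition $(n,X)$, choose an arbitrarily large $\alpha$ of prescribed parity with $X_\alpha\sqsubseteq X^{(n)}$. By Fact 1.2.1(c), there is $Z\in[n,X]$ with $Z^{(n)}=W_\alpha$. Then $(n+1,Z)$ is a condition extending $(n,X)$, and $f_Y(n)=\alpha$ for every $Y\in[n+1,Z]$. By density we get:

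$(**)$ If $Y$ is generic, then the even values and the odd values of $f_Y$ are both unbounded in $\omega_1^{\mathbf V}$.

In particular, $\omega_1^{\mathbf V}$ is collapsed.

*Homogeneity fails.* Let $n_1<n_2<\cdots$ be the numbers $n$ for which $f_{X_G}(n)$ is defined and even. There are infinitely many by $(**)$. Define $Y\sqsubseteq X_G$ by $Y(j):=X_G(n_j)$ for $j\ge1$, with all other blocks of $X_G$ glued into $Y(0)$. Then $Y^{(j)}\in[2,X_G^{(n_j)}]$, so $f_Y(j)=f_{X_G}(n_j)$ for all $j\geq1$. Thus $f_Y$ has no odd value, and by $(**)$, $Y$ is not generic. ⊣

The set $\mathscr U\cap\bigcup\{[p_\alpha]:\alpha\text{ even}\}$ is open in the $\mathscr U$-dual Ellentuck topology. Both it and its complement in $\mathscr U$ meet every $[1,Z]$ with $Z\in\mathscr U$. So the intermediate claim of [Ha01] that $\mathscr U$ is a Ramsey space fails too.

Some hypothesis beyond ZFC is needed for a counterexample, because it is consistent that no Ramseyan ultrafilters exist (cf. [Ha01, Section 2.2]).

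## 3 The corrected theorem

Following [Fa98] and [DMN17], call $\mathscr U$ **semiselective** if, for every purely dense $E\subseteq\mathbb M^\flat_{\mathscr U}$, every condition has a pure extension all of whose extensions lie in $E$. In other words, fusion can be carried out inside $\mathscr U$. The Appendix shows that the generic Ramseyan ultrafilter has this property.

### 3.1 Semiselectivity is sufficient

Throughout this section, $\mathscr U$ is Ramseyan. We first make (SC) respect a given stem, adapting the idea of [Ha01, Corollary 2.1.3].

**Lemma 3.1.1.** For every finite coloring $\pi$ of the segments, every condition $(n,X)$ has a pure extension $(n,Y)$ such that $\pi\circ r_n$ is constant on $[n,Y]$.

*Proof:* For $Z\in[1,X^{(n)}]$, obtain $\tilde Z\in[n,X]$ by moving $X(i)$ from $Z(0)$ into $Z(i)$, for $0<i<n$. The segment $r_n(\tilde Z)$ depends only on $r_n(Z)$. So by (SC), with $k=n-1$, there is $Z\in\mathscr U\cap[1,X^{(n)}]$ such that $\pi(r_n(\tilde W))$ is the same for all $W\in[1,Z]$.

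Put $Y:=\tilde Z$. Then $Y\in\mathscr U$, because $Z\sqsubseteq^*Y$. Every member of $[n,Y]$ has the form $\tilde W$ with $W\in[1,Z]$, as one sees by moving the sets $X(i)$ back. ⊣

Let $Y\in[n,X]$, and take $l$ with $\min X(l)=\min Y(n)$. Let $\sigma$ be the partition of $l+1$ which $Y$ induces on the first $l+1$ blocks of $X$. We call $(n+1,\sigma X)$ the **successor** of $(n,X)$ determined by $Y$. It depends only on $X$ and $r_n(Y)$, and its neighborhood contains $Y$. It belongs to $\mathbf V$ even if $Y$ does not.

For a set $D$ of conditions, let $S(D)$ be the least set of conditions which contains $D$, is closed under extensions, and contains $(n,X)$ whenever it contains all extensions of $(n,X)$ of length $n+1$. Since the successors of $p$ cover $[p]$, induction on this definition gives:

$(\dagger)$ If $p\in S(D)$, then every $Y\in[p]$, in any extension of $\mathbf V$, lies in $[d]$ for some $d\in D$.

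**Lemma 3.1.2.** If $\mathscr U$ is semiselective, then every condition has a pure extension which either lies in $S(D)$ or is incompatible with every member of $D$.

*Proof:* Write $S:=S(D)$, and call a condition *bad* if it has no pure extension in $S$. The set $E_1$ of conditions which are in $S$ or bad is purely dense. Put
$$E_2:=S\cup\{(n,X):\text{no extension of $(n,X)$ of length $n+1$ lies in }S\}.$$
This set is closed under pure extensions, and we claim that it is purely dense.

Any condition has a pure extension $(n,X)$ all of whose extensions lie in $E_1$. For $Z\in[n,X]$, color $r_n(Z)$ according to whether the successor determined by $Z$ is in $S$ or bad. Take $(n,Y)$ as in Lemma 3.1.1. Each $(n+1,Z)\le(n,Y)$ is a pure extension of the successor of $(n,X)$ determined by $Z$. So either all these conditions lie in $S$, in which case $(n,Y)\in S$, or none of them does. In both cases $(n,Y)\in E_2$, which proves the claim.

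Now extend the given condition purely to some $q$, of length $n$, all of whose extensions lie in $E_2$. Suppose that $q\notin S$. We show by induction on $m>n$ that no extension of $q$ of length $m$ lies in $S$.

For $m=n+1$, this holds because $q\in E_2$. If it holds for $m$ and $(m+1,Z)\le q$, then $(m,Z)\in E_2\setminus S$, and hence $(m+1,Z)\notin S$.

Since $S$ contains every extension of a member of $D$, the condition $q$ is incompatible with every member of $D$. ⊣

**Theorem 3.1.3.** If $\mathscr U$ is a semiselective Ramseyan ultrafilter, then $\mathbb M^\flat_{\mathscr U}$ has pure decision and the homogeneity property.

*Proof:* Let $D$ be the set of conditions forcing a sentence $\Phi$. By $(\dagger)$, applied to $X_G$, every member of $S(D)$ forces $\Phi$. A condition incompatible with all members of $D$ forces $\neg\Phi$. So Lemma 3.1.2 gives pure decision.

Now let $D$ be any dense set. By Lemma 3.1.2, $S(D)$ is purely dense. By Lemma 1.2.2, $G$ contains a condition $(n,X)$ with $(|\sigma|,\sigma X)\in S(D)$ for all partitions $\sigma$ of $n$. Every infinite $Y\sqsubseteq X_G$ lies in one of the sets $[|\sigma|,\sigma X]$. By $(\dagger)$, it lies in $[d]$ for some $d\in D$. Hence $Y$ is generic. ⊣

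### 3.2 Semiselectivity is necessary

**Theorem 3.2.1.** If $\mathscr U$ is Ramseyan and $\mathbb M^\flat_{\mathscr U}$ has the homogeneity property, then $\mathscr U$ is semiselective.

*Proof:* Let $E$ be purely dense, and let $p$ be a condition of length $n$. Choose a maximal $A\subseteq E$ in which distinct members of equal length are incompatible. By Fact 1.1.1, the pure extensions of members of $A$ form a purely dense set $E'\subseteq E$.

Say that $Y$ is *caught at $m$* if $Y\in[a]$ for some $a\in A$ of length $m$. In that case $a$ is unique, and $[m,Y]\subseteq[a]$.

*Step 1: fusion in the extension.* Let $G$ be generic with $p\in G$. In $\mathbf V[G]$, consider the pairs $(m,Y)$ such that $Y\in[1,X_G]$ is caught at $m$. We claim that they form a purely dense set for the family $[1,X_G]$. Closure under pure extensions is clear.

Fix $m$. For $l\ge m$, let $\tau_l$ be the partition of $l$ which glues $m,\dots,l-1$ to $0$ and has no other gluings. By Lemma 1.2.2, the conditions $(l,Z)$ with $l\ge m$ and $(m,\tau_lZ)\in E'$ are dense. Any $Y\in[1,X_G]$ is generic, so it lies in $[l,Z]$ for one of them. Then $\tau_lY\in[m,Y]$ is caught at $m$, which proves the claim.

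Lemma 1.2.3 now yields $Y\in[n,X_G]$ with the following property.

> $P(Y)$: for every segment $\sigma$ with $\sigma Y\in[n,Y]$, the partition $\sigma Y$ is caught at every $m\ge n$.

This property is absolute, $Y$ is generic, and $Y\in[p]$. Hence some condition $(k,Z)\le p$ forces $P(X_G)$.

*Step 2: every extension of $(n,Z)$ lies in $E$.* By Fact 1.2.1(b), any such extension is a pure extension of some $(m,\sigma Z)\le(n,Z)$, where $\sigma$ is a partition of some $l\ge k$ and $|\sigma|\ge m$. Choose a pure extension $(m,Z_1)$ of $(m,\sigma Z)$ lying below some $a=(m,W)\in A$.

It suffices to prove $\sigma Z\sqsubseteq W$. Indeed, the first $m$ blocks of $W$ are kept apart by $Z_1$, and hence by $\sigma Z$. So $(m,\sigma Z)$ will be a pure extension of $a$.

Let $x$ and $y$ lie in one block of $W$. By enlarging $l$ and adding singletons to $\sigma$, we may assume that $x,y\in Z(0)\cup\dots\cup Z(l-1)$. Let $\rho$ be the partition of $l$ which $Z_1$ induces on the first $l$ blocks of $Z$. It is coarser than $\sigma$ and keeps the first $m$ blocks of $\sigma$ apart. By Fact 1.2.1(b) and (c), $Z_1=\rho Z_2$ for some $Z_2\in[l,Z]$, and $Z_2\in\mathscr U$ because it refines $Z_1$.

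Take a generic $Y\in[l,Z_2]$. Since $(l,Z_2)\le(k,Z)$, the property $P(Y)$ holds. So $\sigma Y\in[a']$ for some $a'\in A$ of length $m$. Now
$$\rho Y\in[m,\sigma Y]\subseteq[a']\qquad\text{and}\qquad\rho Y\in[m,Z_1]\subseteq[a].$$
Therefore $a'=a$, and $\sigma Y\sqsubseteq W$. Thus $x$ and $y$ share a block of $\sigma Y$. By Fact 1.2.1(a), they share a block of $\sigma Z$. ⊣

**Corollary 3.2.2.** For a Ramseyan ultrafilter $\mathscr U$, the forcing $\mathbb M^\flat_{\mathscr U}$ has both pure decision and the homogeneity property if and only if $\mathscr U$ is semiselective. ⊣

We do not know whether pure decision alone implies semiselectivity.

## Appendix

We check that Theorem 3.1.3 covers the ultrafilter occurring in the decomposition of dual Mathias forcing (compare [Ha98, Section 5] and [DMN17]).

**Proposition.** If $\mathscr U$ is generic for $\langle(\omega)^\omega,\sqsubseteq^*\rangle$, then $\mathscr U$ is a semiselective Ramseyan ultrafilter in $\mathbf V[\mathscr U]$.

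*Proof:* The forcing is $\sigma$-closed, by the construction of Lemma 2.1.1 with the parities ignored. So it adds no reals. Corollary 1.2.4 and density give (SC), and maximality follows as in Proposition 2.1.2.

We need one observation: if $Y\sqsubseteq^*W$ and $m\ge1$, then some $W'\in[m,W]$ satisfies $W'\sqsubseteq^*Y$. To see this, apply Fact 1.2.1(c) to some $Y^{(l)}\sqsubseteq W^{(m)}$.

Suppose $Y_0$ forces that $\dot E$ is purely dense and that $(n,X)$ is a condition. We may assume $Y_0\sqsubseteq^*X$. By the observation, after extending $(n,X)$ purely we may assume $X\sqsubseteq^*Y_0$ instead. Put
$$E^*:=\{(m,Y):Y\in[1,X]\text{ and }Y\Vdash(m,Y)\in\dot E\}.$$
This set is closed under pure extensions. Given $(m,Y)$ with $Y\in[1,X]$, there are $W\in[m,Y]$ and $Y'\sqsubseteq^*W$ with $Y'\Vdash(m,W)\in\dot E$. The observation gives $W'\in[m,W]$ with $W'\sqsubseteq^*Y'$, and then $(m,W')\in E^*$. So $E^*$ is purely dense.

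Take $Z\in[n,X]$ as in Lemma 1.2.3. Since $Z\sqsubseteq^*\sigma Z$, the partition $Z$ forces every $(m,\sigma Z)\le(n,Z)$ into $\dot E$. Every extension of $(n,Z)$ is a pure extension of one of these conditions. As $Z\sqsubseteq^*Y_0$, the result follows by density. ⊣
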